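# Dyadic Fractal Percolation in High Dimensions: The Critical Probability and Its Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Split the unit cube of $\mathbb R^d$ into $2^d$ equal cubes, keep each with probability $p$, and iterate inside the cubes that are kept. We determine, up to a factor $1+o(1)$ as $d\to\infty$, the value of $p$ at which the limit set starts to percolate. It is
$$G(x_d)\,\big(2\pi\kappa(1-\kappa)d\big)^{\gamma/2}\,2^{-\beta d},$$
where $\kappa\approx0.0949$, $\beta\approx0.4526$, $\gamma\approx0.133$ and the sequence $x_d$ are explicit, and $G$ is an explicit, nonconstant periodic function. There are thus four regimes: (i) the limit set is empty; (ii) it can be nonempty, but the pieces generated by different cubes of one level are disjoint; (iii) such pieces can meet, but the set is totally disconnected; (iv) the set crosses the cube with positive probability.

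## 1. Introduction

Fractal percolation was introduced by Mandelbrot [11]. Chayes, Chayes and Durrett [5] proved that it has a nontrivial connectivity transition. The critical probability is not known in any dimension $d\ge2$. For the planar dyadic model, Don [6] placed it between $0.881$ and $0.993$. Falconer and Grimmett [7] found its limit when $d$ is fixed and the number of subdivisions grows, and Broman and Camia [4] studied the transition in every fixed dimension.

This paper keeps the dyadic subdivision and lets the dimension grow. The corresponding problem was solved by Kesten [10] for lattice percolation and by Penrose [12] for the Boolean model. In both cases the threshold is asymptotically where the mean degree equals one. We know of no earlier asymptotic result of this kind for fractal percolation, even for the exponential rate.

Three thresholds appear. The first two, for survival and for contact between the pieces of the limit set, come from classical branching arguments. The third is the percolation threshold. Our contributions are (a) an asymptotic formula for it, given by an optimization problem in two real variables and one integer variable, and (b) a proof that its prefactor oscillates with the dimension.

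## 2. Setup

A *cube of level $n$* is a set $2^{-n}(v+[0,1]^d)$ with $v\in\mathbb Z^d$. We call $v$ its *index* and $v \bmod 2$ its *label*. Labels belong to the group $Q:=\{0,1\}^d$, equipped with the Hamming weight $|\cdot|$. Each cube has one child with each label.

Every cube of level at least one is *open* with probability $p\in(0,1)$, independently. For a cube $A$, let $\mathcal K_A^h$ be the union of the cubes $h$ levels below $A$ that are reached from $A$ by a line of open descendants. Put $\mathcal K_A:=\bigcap_h\mathcal K_A^h$. The limit set is $\mathcal K:=\mathcal K_{[0,1]^d}$, and the cubes forming the sets $\mathcal K^h_{[0,1]^d}$ are called *retained*. At each level, $\mathcal K$ is the union of the sets $\mathcal K_A$ over the retained cubes $A$.

We say that $\mathcal K$ *crosses* if it has a connected subset meeting both faces $\{y_1=0\}$ and $\{y_1=1\}$. Let $p_c(d)$ be the infimum of the values of $p$ for which this has positive probability.

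An *edge* is a pair $AB$ of distinct intersecting cubes of the same level. Its *support* is the set of coordinates in which the indices, or equivalently the labels, differ. Its *type* is the size of its support.

Suppose that $AB$ has type $j$. Then $2^{d-j}$ children of $A$ meet $B$, and each of them meets every child of $B$ that meets $A$. The support of such an edge of children contains that of $AB$. The number of these edges of type $i\ge j$ is
$$2^{d-j}\binom{d-j}{i-j}.\tag{1}$$

Let $H_2$ be the binary entropy in bits, and let $\kappa\in(0,\frac12)$ solve $H_2(\kappa)=(1-\kappa)/2$. Define
$$\beta:=\frac{1-\kappa}2,\qquad \lambda:=\log_2\frac{1-\kappa}{\kappa},\qquad \rho:=\frac{\kappa}{1-2\kappa},\qquad \gamma:=\frac1{1+2\lambda},$$
$$\sigma_d:=\sqrt{2\pi\kappa(1-\kappa)d},\qquad q_d:=\sigma_d^{\gamma}\,2^{-\beta d},\qquad x_d:=\kappa d+2\gamma\log_2\sigma_d .$$
Write $V_j:=|\{s\in Q:|s|\le j\}|$. If $p=wq_d$ with $w>0$ fixed, and $k-x_d\to t$, then Stirling's formula gives
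$$p\binom dk\to c:=w2^{\lambda t},\qquad pV_{k-1}\to\rho c,\qquad p^22^{d-k}\to m:=w^22^{-t}.\tag{2}$$

Finally, let $\varphi(u):=-u^{-1}\log(1-u)$, with $\varphi(0):=1$. A branching process with Poisson offspring of mean $a>1$ survives with the probability $\theta$ that solves $\varphi(\theta)=a$.

Section 3 states the results, with an informal derivation of the main formula. Section 4 contains the proofs, and Section 5 some further comments.

## 3. Results

### 3.1 Survival and Contact Thresholds

The retained cubes form a branching process of mean $2^dp$. Hence $\mathcal K$ is nonempty with positive probability exactly when $p>2^{-d}$.

For two pieces of $\mathcal K$ to meet, lines of descent must survive on both sides of a common face. This is the argument used in the plane in [5], and it gives the following.

**Proposition 1.** *If $AB$ has type $j$, then $\mathbb P(\mathcal K_A\cap\mathcal K_B\neq\emptyset)>0$ if and only if $p^22^{d-j}>1$.*

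The contact threshold is therefore $2^{-(d-1)/2}$.

### 3.2 Percolation Threshold

We first argue informally. By Proposition 1, only edges of type up to about $k=d+2\log_2p$ are of use. A cube has about $p\binom dk$ open siblings within that distance. This number is of order one when $k\approx\kappa d$ and $p\approx2^{-\beta d}$.

For the prefactor, call an edge effective if a long connection can pass through it. Let $k$ be the largest effective type, and let $\zeta$ be the probability that an edge of type $k$ is effective. By (1), an edge of type just below $k$ has many edges of open children beneath it, so it is almost always effective.

The open children of a cube thus form a graph of mean effective degree $c(\rho+\zeta)$. A fraction $\theta$ of them lie in its giant component, where
$$\varphi(\theta)=c(\rho+\zeta).$$
An edge of type $k$ is effective when an effective edge of children joins the two giant components. This gives $\zeta=1-e^{-m\theta^2\zeta}$, that is,
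$$\varphi(\zeta)=m\theta^2 .$$

Substituting (2) and minimizing over $w$ leads to the functions
$$g(t):=\min_{0<\theta<1,\ 0\le\zeta<1}\ \max\left\{2^{-\lambda t}\,\frac{\varphi(\theta)}{\rho+\zeta},\ \ 2^{t/2}\,\frac{\sqrt{\varphi(\zeta)}}{\theta}\right\},\qquad G(x):=\min_{k\in\mathbb Z}g(k-x).$$

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there is $a(\varepsilon)>0$ such that, for all large $d$:*

*(i) if $p\le(1-\varepsilon)G(x_d)q_d$, then $\mathcal K$ is almost surely totally disconnected;*

*(ii) if $p\ge(1+\varepsilon)G(x_d)q_d$, then $\mathcal K$ crosses with probability at least $a(\varepsilon)$.*

*In particular, $p_c(d)=(1+o(1))\,G(x_d)\,q_d$.*

### 3.3 Oscillation of the Prefactor

**Proposition 3.** *The function $G$ is positive, continuous, $1$-periodic and nonconstant. The limit points of $p_c(d)/q_d$ fill the interval $[\min G,\max G]$.*

## 4. Proofs

### 4.1 Proof of Proposition 1

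Below an edge of type $i$, the edges of type $i$ reached by open lines of descent on both sides form a branching process. Its offspring law is $\mathrm{Bin}(2^{d-i},p^2)$. If this process survives for $i=j$, then $\mathcal K_A$ meets $\mathcal K_B$.

Conversely, a common point lies in two infinite lines of open descendants, one below $A$ and one below $B$. The types of the edges between the two lines are nondecreasing, so they are eventually equal to some $i\ge j$. Hence one of countably many branching processes of mean at most $p^22^{d-j}$ survives. This has probability zero if $p^22^{d-j}\le1$. ∎

### 4.2 Preliminaries to the Proof of Theorem 2

Since $\log g$ is Lipschitz and $g(t)\ge\max\{2^{-\lambda t}/(1+\rho),2^{t/2}\}$, the function $G$ is positive and continuous.

By compactness and monotonicity in $p$, it is enough to work along a subsequence of dimensions on which $x_d\to x$ modulo $1$, with $p=wq_d$ for a fixed $w$. We must prove total disconnectedness when $w<G(x)$, and a crossing probability bounded away from zero when $w>G(x)$. We may pass to further subsequences.

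In both cases we will choose $k$ with $k-x_d\to t\in\mathbb Z-x$. Put $V:=V_k$. Then $pV=O(1)$, and $k\le d/10$ for large $d$.

**Lemma 4.** *Let $s,s',s''$ be independent and uniform on $\{s\in Q:|s|\le k\}$. Then $\mathbb P(|s|\le k-i)\le9^{-i}$. Moreover, the following are exponentially small in $d$:*
$$\max_z\mathbb P(|z+s|\le k/2),\qquad\max_{|z|\ge k/2}\mathbb P(|z+s|\le k),\qquad\max_z\mathbb P(|z+s+s'+s''|\le2k).$$

*Proof.* For $j\le k$ we have $\binom d{j-1}\le\frac19\binom dj$. This gives the first claim, and also the bound on the first maximum, which is at most $V_{k/2}/V$.

The law of $s$ is at most $d+1$ times the law of $d$ independent $\mathrm{Bernoulli}(k/d)$ bits. Under the latter law, $|z+s|$ has mean $k+|z|(1-2k/d)$, which is at least $1.4k$ when $|z|\ge k/2$. Likewise, $|z+s+s'+s''|$ has mean at least $\frac d2(1-(1-2k/d)^3)\ge2.4k$. Hoeffding's inequality finishes the proof. ∎

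### 4.3 Proof of Theorem 2 (i)

Assume $w<G(x)$. Let $k$ be the largest integer with $p^22^{d-k}>1$, and pass to a subsequence on which $k-x_d\to t$. Throughout this subsection, all edges have type at most $k$.

Put $R:=30$ and fix $\Lambda\ge1$ with $pV\le\Lambda$. Fix an integer $I$ such that
$$2\cdot8^{-I/48}\le(4R\Lambda)^{-1}.\tag{3}$$
An edge is *low* if its type is less than $k-I$, and *high* otherwise.

For $0\le i\le I$, let $c_i,m_i$ be the constants in (2) with $t$ replaced by $t-i$. Let $\Theta_L(a)$ be the probability that a Poisson branching process of mean $a$ reaches generation $L$, and let $\Theta(a)$ be its limit as $L\to\infty$.

Since $w<g(t-i)$, we have $m_i\Theta(c_i(\rho+\zeta))^2<\varphi(\zeta)$ for all $\zeta\in[0,1)$. Also $\varphi(\zeta)\to\infty$ as $\zeta\to1$. By Dini's theorem we can therefore fix $L$ and $\eta>0$ such that
$$m_i\Theta_L(c_i(\rho+\zeta))^2+\eta<\varphi(\zeta)\qquad(0\le\zeta<1,\ \ 0\le i\le I).\tag{4}$$
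Put $J:=(I+1)\lceil\log^2d\rceil$.

We will see that a long connection forces one of two configurations below each high edge that it uses. We first show that both are unlikely.

**Certificates.** An *$h$-certificate* for an edge $AB$ is empty if $h=0$ or if the edge is low. Otherwise it consists of:

- a path $a_L,\dots,a_0,b_0,\dots,b_L$, where the $a_l$ are children of $A$ and the $b_l$ are children of $B$;
- an $(h-1)$-certificate for each edge of this path.

A certificate is *valid* if all the cubes listed in its paths are distinct and open.

**Lemma 5.** *Uniformly over high edges, the probability of having a valid $J$-certificate tends to zero.*

*Proof.* Unfold the definition into a finite AND/OR tree whose leaves are labelled by cubes. We claim that the probability in question is at most the probability that this formula is true when all its leaves are independent.

We use the splitting argument of van den Berg and Kesten [3]. One cube at a time, replace the variable of that cube by independent copies, one for each of its leaves, and drop the requirement that the cube be used at most once. Condition on all other variables. If the cube was pivotal before the replacement, then one of its leaves suffices by itself, and the copy at that leaf is open with probability $p$. So the probability does not decrease, and the claim follows.

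The resulting upper bounds $\zeta_j^h$, for type $j$ and depth $h$, equal $1$ if $h=0$ or $j<k-I$. Otherwise, by (1), they satisfy
$$\zeta_j^{h+1}=1-\prod_{i=j}^k\left(1-p^2(\theta_L^h)^2\zeta_i^h\right)^{2^{d-j}\binom{d-j}{i-j}},$$
where
$$\theta_0^h=1,\qquad\theta_{l+1}^h=1-\prod_{i=1}^k\left(1-p\,\zeta_i^h\theta_l^h\right)^{\binom di}.$$

We show by induction on $i\le I$ that $\zeta_{k-i}^h=d^{-\omega(1)}$ for $h\ge(i+1)\lceil\log^2d\rceil$. Let $h\ge i\lceil\log^2d\rceil$ and write $u_h:=\zeta^h_{k-i}$. The types above $k-i$ are negligible by the induction hypothesis. We bound $\zeta^h_j$ by $1$ for the types below $k-i$. Then (2) gives
$$\theta_L^h\le\Theta_L(c_i(\rho+u_h))+o(1).$$
Hence, for large $d$,
$$u_{h+1}\le f(u_h)+d^{-\omega(1)},\qquad f(u):=1-\exp\left(-\big[m_i\Theta_L(c_i(\rho+u))^2+\eta\big]u\right).$$
By (4), $f(u)/u$ extends to a continuous function on $[0,1]$ that is everywhere less than $1$. Thus $u_h$ decays geometrically down to $d^{-\omega(1)}$, which completes the induction. ∎

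**Exits.** An *exit* below an edge $e$ consists of high edges $e_0=e,e_1,\dots,e_i$ with $i<J$, self-avoiding paths $\pi_0,\dots,\pi_i$ of open cubes, and an open cube $E$, subject to the following conditions.

- The path $\pi_l$ starts at a child of one end of $e_l$ and steps to a child of the other end, which we call $D_l$. It then makes at most $2L$ steps among the children of $D_l$.
- For $l<i$, the last edge of $\pi_l$ is $e_{l+1}$.
- The cube $E$ is not on $\pi_i$ and is joined by an edge to the last cube of $\pi_i$. Its parent $C$ is open and differs from $D_i$.

**Lemma 6.** *Let $AB$ be a high edge. Let $F\supseteq\{A,B\}$ be a set of at most $d^2+1$ cubes of its level, whose other members have labels at distance more than $k/2$ from those of $A$ and $B$. Given that the cubes of $F$ are open, the probability of an exit below $AB$ tends to zero, uniformly in these choices.*

*Proof.* Given $e_l$, the expected number of open choices of $\pi_l$ is $O(d^I)$, by (1) and (2). The choices of $i$ and of all the paths therefore contribute a factor $e^{o(d)}$ to the expected number of exits. It remains to find one exponentially small factor.

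Call $C$ *old* if $i=0$ and $C\in F$, or if $i\ge1$ and $C\in\pi_{i-1}$. There are $O(d^2)$ old cubes. We distinguish three cases.

1. *$C$ is not old.* There are at most $2^kV$ choices of $E$, and both $E$ and $C$ must be open. The factor is $2^kVp^2=2^{-(\beta-\kappa+o(1))d}$.
2. *$C$ is old and $CD_i$ has type more than $k/2$.* The support of the step to $E$ contains that of $CD_i$. So there are at most $V_{k/2}$ choices of $E$ for each $C$, and the factor is $O(d^2pV_{k/2})$.
3. *$C$ is old and $CD_i$ has type at most $k/2$.* Then $i\ge1$, and two cubes of $\pi_{i-1}$ have labels within distance $k/2$. They are not the first two cubes of that path, so the later one has $O(V_{k/2})$ choices in place of $V$. The choice of $E$ contributes $O(pV)$. The factor is $O(V_{k/2}/V)$.

All three factors are exponentially small. ∎

**Usable paths.** Call an edge $AB$ *usable* if it is low, or has a valid $J$-certificate, or has an exit below it. This event depends only on $A$, $B$, the cubes joined to them by an edge, and the descendants of all these cubes. In particular, two edges of one level depend on disjoint sets of variables if the labels of the ends of one are at distance more than $2k$ from those of the other.

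For a cube $X$ of level at least two, let $\mathcal E(X)$ be the event that some self-avoiding path from $X$ has the following properties:

- its cubes and their parents are open, and its edges are usable;
- it has at most $d^2$ steps and at most $R$ distinct parents, with equality in at least one of these bounds.

**Lemma 7.** *For large $d$, we have $\mathbb P(\mathcal E(X))\le2^{-10d}$.*

*Proof.* Consider a path with $\ell\le d^2$ steps, labels $y_0,\dots,y_\ell$, and increments $s_i=y_i+y_{i-1}$. Call an index $i\ge1$ *irregular* if at least one of the following holds:

- $|s_i|<k-I$;
- $|y_i+y_l|\le k/2$ for some $l<i$;
- $|y_i+y_l|\le2k$ for some $l\le i-3$.

Suppose that the increments are independent and uniform on the ball of radius $k$. By Lemma 4, given $s_1,\dots,s_{i-3}$, the index $i$ is irregular with probability at most $8^{-I}$ for large $d$. Consider the three residue classes modulo $3$ separately. The probability of at least $\ell/16$ irregular indices is then at most $3\cdot2^\ell8^{-I\ell/48}$.

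Now take a path with fewer than $\ell/16$ irregular indices, and consider its edges $(i-1,i)$ for $i=4,8,\dots$. Discard those with an irregular end. The remaining edges are high, and their labels are mutually more than $2k$ apart.

Next discard those with an end whose label is within $k/2$ of a later label. That later index is irregular, and it accounts for at most one such edge. At least $\ell/8-1$ edges remain.

Condition on the path and its parents being open. The remaining edges are then usable independently. By Lemmas 5 and 6, each is usable with probability at most some $\varepsilon_d\to0$.

Let $\psi(s_1,\dots,s_\ell)$ be the largest conditional probability that a self-avoiding path with these increments is usable. By (3), the average of $\psi$ over all increments is at most
$$3\cdot2^\ell8^{-I\ell/48}+\min\{1,\varepsilon_d^{\ell/8-1}\}\le C_0(4R\Lambda)^{-\ell},$$
for large $d$ and a constant $C_0$.

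Given its increment, a step into a parent already visited has at most $R$ realizations. A step into a new parent has at most $2^k$, and requires that parent to be open. The paths with $\ell$ steps, of which $\nu$ enter a new parent, thus contribute at most
$$\binom\ell\nu(2^kp)^\nu(RpV)^\ell\,C_0(4R\Lambda)^{-\ell}.$$
Summing over the cases $\nu=R-1$ and $\ell=d^2$ gives
$$\mathbb P(\mathcal E(X))\le C_0(2^kp)^{29}+C_02^{-d^2}.$$
The lemma follows because $29(\beta-\kappa)>10$. ∎

**Conclusion.** Fix a large $d$. Suppose that $\mathcal K$ has a connected subset of $\ell_\infty$-diameter more than $b>0$. By Proposition 1, almost surely, for every $n$ there is a self-avoiding path $\Pi_{n+J}$ of retained cubes of level $n+J$ whose end cubes contain two points at distance at least $b$.

Obtain $\Pi_{l-1}$ from $\Pi_l$ by passing to parents and erasing loops. Each edge of $\Pi_{l-1}$ comes from an edge of $\Pi_l$, which we call its *lift*. Distinct edges have distinct lifts.

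We claim that every edge of $\Pi_n$ at index distance more than $2L+3$ from both ends is usable. Index distances are measured in $\ell_\infty$.

Starting from such an edge, build a certificate as follows. For each high edge reached above level $n+J$, take its lift and the $L$ steps on either side of that lift. Suppose that, for some lift, one of the next $2L+1$ steps on one side changes parent. At the first level where this happens, we obtain an exit. If it never happens, any two chosen lifts of one level are separated by at least $2L+1$ steps. The chosen segments are then disjoint, and the certificate is valid. This proves the claim.

Hence, for large $n$, there is a usable self-avoiding path of retained cubes of level $n$ whose ends are at index distance at least $b2^{n-1}$. Let $X_0$ be its first cube. Let $X_{i+1}$ be the cube following the last one at index distance at most $122=4R+2$ from $X_i$. This gives $X_0,\dots,X_N$ with $N=\lfloor b2^n/300\rfloor$ for large $n$.

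These cubes are pairwise at distance more than $122$, and consecutive ones are at distance $123$. The events $\mathcal E(X_i)$, $i<N$, all occur. For a fixed sequence of this kind they are independent, since $\mathcal E(X)$ only involves cubes within index distance $2R+1$ of $X$.

By Lemma 7, the probability that such a sequence exists is at most
$$2^{dn}\,(247/1024)^{dN},$$
which tends to zero as $n\to\infty$. As $b$ was arbitrary, $\mathcal K$ is almost surely totally disconnected. ∎

### 4.4 Proof of Theorem 2 (ii)

Assume $w>G(x)$. Then we can choose $k$ with $k-x_d\to t$, and $\theta,\zeta\in(0,1)$, such that the constants in (2) satisfy
$$c(\rho+\zeta)>\varphi(\theta),\qquad m\theta^2>\varphi(\zeta).\tag{5}$$
As in [5, 7], we pass connectivity from one level to the next by induction. Here the induction must preserve the probability that an edge is effective.

**The graph inside a cube.** Let $I\ge1$ and $\Delta_0$ be large integers, and let $\delta\in(0,1-\zeta)$ be small. In this subsection all edges have type in $[k-I,k]$. Put $z_k:=\zeta$, and $z_j:=1-\delta$ for $j<k$.

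Identify the children of a cube with $Q$, and construct the *internal graph* on the open children as follows.

- Each open child is independently *primary* with probability $1-\delta$, and *secondary* otherwise.
- An edge between primary children is kept if both ends have at most $\Delta_0$ primary neighbours.
- Each open child picks at random two of its edges to open siblings that have a secondary end, or all of them if there are fewer than two. Such an edge is kept if both ends pick it.

The degrees of the internal graph are at most $\Delta_0+2$.

Independently of this construction, *mark* each edge of type $j$ with probability $z_j$. Let $\mathcal L_L$ be the set of primary children whose cluster of kept, marked edges between primary children has at least $L$ vertices.

Take finitely many labels at pairwise distance more than $k$, condition them to be primary, and explore their primary neighbourhoods to a fixed depth. By Lemma 4, with probability $1-o(1)$ each new vertex is at distance more than $k$ from all other discovered vertices except the one it was found from. By the same lemma, all but a fraction $o(1)$ of its neighbours are still unexamined. The explorations therefore converge, uniformly in the starting labels, to independent Poisson branching trees.

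As $I,\Delta_0\to\infty$ and $\delta\to0$, the offspring law of the kept, marked cluster converges to the Poisson law of mean $c(\rho+\zeta)$. By (5), we can fix these three parameters so that
$$\theta_1:=\lim_{L\to\infty}\lim_{d\to\infty}p^{-1}\,\mathbb P(y\in\mathcal L_L)>\theta .$$

Choose $L_d\to\infty$ so slowly that $\mathcal L:=\mathcal L_{L_d}$ satisfies $p^{-1}\mathbb P(y\in\mathcal L)\to\theta_1$. Among the components of the marked internal graph, take one containing the most vertices of $\mathcal L$, breaking ties at random. Its intersection with $\mathcal L$ is the *core* $\mathcal C$.

**Lemma 8.** *The following hold for deterministic subsets of $Q$.*

*(a) If $p|F|\to\infty$, then $|F\cap\mathcal C|/(p|F|)\to\theta_1$ in probability.*

*(b) Let $T_1,\dots,T_r$ be disjoint, with $r$ fixed and $p|T_i|\to\tau_i\in(0,\infty)$. Suppose that every ball of radius $k$ contains $o(1/p)$ points of their union. Then the variables $|T_i\cap\mathcal C|$ converge to independent Poisson variables of means $\theta_1\tau_i$.*

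*Proof.* First replace $\mathcal C$ by $\mathcal L_L$ with $L$ fixed, and $\theta_1$ by the corresponding limit. The two statements then follow from the local convergence above, by Chebyshev's inequality and by factorial moments respectively. In both cases the tuples containing two labels within distance $k$ are negligible.

By translation invariance and Markov's inequality, it remains to prove that
$$\mathbb E|\mathcal L\setminus\mathcal C|=o(N),\qquad N:=p2^d.\tag{6}$$
We use sprinkling, in the manner of [1, 2].

Let $W$ be the number of $s\in Q$ with $k-I\le|s|\le k$. Then $pW$ converges to a positive limit. The random walk on $Q$ with these steps has its nontrivial eigenvalues bounded away from $\pm1$. To see this, take a nontrivial character and a coordinate $i$ on which it depends. The terms for $s$ and $s+e_i$ cancel whenever $|s|=k$ and $s_i=1$, and these form a proportion of the steps that is bounded below.

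Fix $\eta>0$. The constants $\eta_1,\eta_2,\dots$ below are positive and do not depend on $d$. With probability at least $1-\eta$, there are at most $2N$ primary children, and
$$\sum_{y\in Q}(\text{number of primary neighbours of }y)^2=O_\eta(2^d).$$
Condition on such a set of primary children and on the marks between them.

Consider a split of the clusters of $\mathcal L$ into two sets $X,Y$, each with at least $\eta N$ vertices. There are at most $2^{2N/L_d}=e^{o(N)}$ such splits. By the Cauchy–Schwarz inequality, the neighbourhoods of $X$ and $Y$ in $Q$ each have size at least $\eta_12^d$.

The eigenvalue bound gives $\ell=\ell(\eta)$ such that at least $\frac12\eta_1^22^dW^\ell$ walks of length $\ell$ join these neighbourhoods. All but $o(2^dW^\ell)$ of these walks are self-avoiding and avoid the primary children. Let $Z$ count those whose vertices are all secondary. Then $\mathbb EZ\ge\eta_2N$.

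Janson's inequality [8, 9] states that
$$\mathbb P(Z\le\mathbb EZ/2)\le\exp\big(-(\mathbb EZ)^2/(8\bar\Delta)\big),$$
where $\bar\Delta$ sums the probability that both walks are counted, over ordered pairs of walks sharing a vertex. A connected pattern on $v$ vertices has at most $2^dW^{v-1}$ placements, so $\bar\Delta=O(N)$. Thus, with probability $1-o(1)$, we have $Z\ge\eta_2N/2$ for all splits at once. Extend each counted walk by one edge into $X$ and one edge into $Y$.

Consider the open paths with $\ell+2$ edges that contain a vertex with more than $D$ open neighbours. Their expected number is at most $\epsilon(D)N$, where $\epsilon(D)\to0$ as $D\to\infty$. For a suitable $D$ there are therefore at most $\eta_2N/4$ of them, with probability at least $1-\eta$.

On these events, each split has $\eta_3N$ vertex-disjoint extended paths whose vertices have at most $D$ open neighbours. Independently, each such path is entirely kept and marked with probability at least $\eta_4$. A union bound shows that, with probability at least $1-2\eta-o(1)$, every split is joined in the marked internal graph.

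In that case one component contains all but at most $3\eta N$ vertices of $\mathcal L$. Since $\eta$ was arbitrary and the number of open children is concentrated around $N$, this proves (6). ∎

**The induction.** Put $\Delta:=\Delta_0+3$. A finite graph on cubes of one level is *admissible* if its degrees are at most $\Delta$ and its edges have types in $[k-I,k]$.

**Lemma 9.** *For large $d$, the following holds for every $h\ge0$ and every admissible graph $\Gamma$. On an extended probability space, there are connected, possibly empty, sets $Z_A\subseteq\mathcal K_A^h$ such that*
$$\{AB\in\Gamma:\ Z_A\cap Z_B\ne\emptyset\}$$
*stochastically dominates independent bond percolation on $\Gamma$ with parameters $z_j$.*

*Proof.* For $h=0$ take $Z_A=A$. Assume the statement for $h-1$. All estimates below are uniform in $h$ and $\Gamma$.

*Step 1: a graph on the children.* Fix $M$ with $1-e^{-\theta^2m\zeta M}>1-\delta$, and order the vertices of $\Gamma$. Let $e=AB$ be an edge of type $j$ and support $S$, with $A$ before $B$. Let $F_e\subseteq Q$ be the set of children of $A$ that meet $B$. Define $U_e:=\{\mathbf 1_S\}$ if $j=k$. If $j<k$, let $U_e$ consist of $M$ vectors $\mathbf 1_S+e_i$ with $i\notin S$.

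Expose the cubes in order, each time revealing its open children and its internal graph.

When $A$ is exposed, define the *candidates* of $e=AB$ to be the pairs $(a,a+u)$, where $a\in F_e$ is open, $u\in U_e$, and $a+u$ denotes a child of $B$. If $F_e$ has more than $2p|F_e|$ open elements, give $e$ no candidates. Discard every new candidate that shares its $B$-end with another candidate, new or old. Each edge then has $O(1/p)$ candidates, and all candidates ending in $B$ have distinct $B$-ends.

When $B$ is exposed, go through the candidates whose $B$-end is open, in a fixed order. Accept a candidate if its $A$-end belongs to no accepted pair and fewer than $d$ candidates of $e$ have been accepted.

The accepted pairs form a matching. Together with the internal graphs, they form an admissible graph $\Gamma'$ on open children. This graph has been defined without using the marks.

*Step 2: the sets $Z_A$.* Condition on the data of Step 1 and apply the induction hypothesis to $\Gamma'$. We can couple the independent marks with the deeper levels so that $Z_a\cap Z_b\neq\emptyset$ for each marked edge $ab$ of $\Gamma'$.

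Let $Z_A$ be the union of the sets $Z_a$ over the marked internal component containing the core $\mathcal C_A$, or the empty set if the core is empty. It is a connected subset of $\mathcal K_A^h$.

Call $AB$ *linked* if an accepted, marked pair joins $\mathcal C_A$ to $\mathcal C_B$. In that case $Z_A\cap Z_B\ne\emptyset$. It remains to show that the linked edges dominate the required percolation.

*Step 3: conditional probabilities.* Repeat the exposure. This time, reveal with each cube the marks on its internal edges and on the pairs accepted at that stage.

Call $e=AB$ *ready* if, when $A$ is exposed:

- at least $\theta p|F_e||U_e|$ of its candidates have their $A$-end in $\mathcal C_A$;
- every ball of radius $k$ contains at most $d$ open children of $A$.

Given the past, $e$ is ready with probability $1-o(1)$. Indeed, the first condition follows from Lemma 8(a), since $p|F_e|\to\infty$ and the expected number of discarded candidates is $O(1)$. The second fails with probability at most $2^d(pV)^d/d!$.

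Now condition on the past just before $B$ is exposed. For each ready edge $e=AB$, consider the candidates whose $A$-end lies in $\mathcal C_A$ and is not yet in an accepted pair. At most $\Delta d$ children of $A$ are in accepted pairs. So we can choose a set $T_e$ of $B$-ends of these candidates with
$$p|T_e|=\theta m|U_e|+o(1).$$
The sets $T_e$ are disjoint, and each ball of radius $k$ contains at most $\Delta Md$ of their points. Thus Lemma 8(b) applies to them.

With probability $1-o(1)$, fewer than $d$ candidates have an open $B$-end, and no two of these share an $A$-end. All candidates with an open end in some $T_e$ are then accepted, and each is marked with probability at least $\zeta$.

Up to an error $o(1)$ in total variation, the ready edges ending at $B$ that become linked therefore dominate independent percolation with parameters
$$z_e':=1-\exp(-\theta^2m\zeta|U_e|).$$
By (5) and the choice of $M$, we have $z'_e>z_j$, where $j$ is the type of $e$.

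*Step 4: domination.* Fix $\delta'>0$ such that $(1-\delta')^2z'_e\ge z_j$ for all types. Exposing a cube produces at most $\Delta$ bits. An edge to a later cube gives the bit "ready". An edge from an earlier cube gives the bit "linked or not ready".

Up to an error $o(1)$, these bits conditionally dominate independent bits with parameters $1$ and $z'_e$ respectively. Multiplying all parameters by $1-\delta'$ strictly lowers the probability of every nontrivial increasing event. Only finitely many such events and parameter lists occur. Hence, for large $d$, the bits conditionally dominate independent bits with the lowered parameters, with no error.

Coupling the stages one after another, the edges with both bits equal to $1$ dominate independent percolation with parameters $z_j$. These edges are linked. ∎

**Conclusion.** Let $A=[0,1]^d$, and let $v\in\{0,1\}^d$ have weight $k$ and $v_1=1$. Apply Lemma 9 to the path $A-v,\ A,\ A+v$.

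For every $h$, with probability at least $\zeta^2$, the connected set $Z_A\subseteq\mathcal K_A^h$ meets both neighbouring cubes. It then meets both faces $\{y_1=0\}$ and $\{y_1=1\}$. The events that $\mathcal K^h_A$ crosses are decreasing in $h$, and by compactness $\mathcal K$ crosses on their intersection. So $\mathcal K$ crosses with probability at least $\zeta^2$. ∎

### 4.5 Proof of Proposition 3

Periodicity is clear, and positivity and continuity were shown in Section 4.2.

For $a,b>0$, the weighted geometric mean with weights $\gamma$ and $2\lambda\gamma$ gives
$$\max\{2^{-\lambda t}a,\,2^{t/2}b\}\ge(ab^{2\lambda})^\gamma,$$
with equality for exactly one $t$. For the two quantities in the definition of $g$,
$$\log(ab^{2\lambda})=\log\varphi(\theta)-2\lambda\log\theta+\lambda\log\varphi(\zeta)-\log(\rho+\zeta).$$
The function $\varphi(u)=\int_0^1(1-su)^{-1}ds$ is log-convex, so this expression is strictly convex in $(\theta,\zeta)$. Hence $g$ has a unique global minimizer. It follows that $G$ attains its minimum at exactly one point modulo $1$, and so is nonconstant.

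Finally, $x_d=\kappa d+\gamma\log_2d+\text{constant}$. The logarithmic term is unbounded and has increments tending to zero. If $\kappa$ is rational, restricting $d$ to multiples of its denominator shows that every point of $\mathbb R/\mathbb Z$ is a limit point of $(x_d)$. If $\kappa$ is irrational, the same follows by considering long blocks of consecutive large values of $d$. Theorem 2 now gives the claim. ∎

## 5. Concluding Remarks

### 5.1 The Critical Regime

When it is nonempty, $\mathcal K$ almost surely has Hausdorff dimension $d+\log_2p$. The three thresholds therefore correspond to dimensions $0$, $(d+1)/2$ and $(1-\beta+o(1))d\approx0.547d$.

A mean degree of one is not enough for percolation here. The second condition in (5) requires the giant component among the children to contain a sufficiently large fraction of them. Numerically, the minimum of $G$ is about $1.47$, and it is attained at $\theta\approx0.96$ and $\zeta\approx0.33$. The oscillation arises because the largest effective type must be an integer.

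### 5.2 Other Subdivisions

Our proof uses the fact that the children of a dyadic cube form a vertex-transitive graph. With three or more subdivisions per side, a child on a face has fewer neighbouring siblings than a typical child. We do not determine the threshold in that case.
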